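\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The frame set of the second-order B-spline]{The frame set of the second-order B-spline for $b(1+a)\le 3$ and near the lines $b=n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gabor system of the second-order B-spline on $a\Z\times b\Z$, $ab<1$, is not a frame if, for some integer $n\ge2$, either $b=n$, or $ab=p/q$ in lowest terms and $|b-n|\le\min\{\gcd(n,p),n-1\}/(2q)$. We prove that, for $a<2$, there are no other obstructions when $b\le 3/(1+a)$, and that the constant $3$ is optimal. For every $n$ and all $ab<1$, we prove the same description in the region $|b-n|\le(1-ab)/5$ outside a discrete set, and without exceptions in an explicit neighborhood of the line $b=n$.
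\end{abstract}

\maketitle

\section{Introduction and main results}

For $g\in L^2(\R)$ and $a,b>0$, the Gabor system
\[
\mathcal G(g,a,b)=\{e^{2\pi i\ell b\,\cdot}g(\cdot-ka):\ell,k\in\Z\}
\]
is a frame if $\sum_{h\in\mathcal G(g,a,b)}|\langle f,h\rangle|^2$ is bounded above and below by positive multiples of $\|f\|_2^2$. The pairs $(a,b)$ for which this holds form the \emph{frame set} $\F(g)$. It has been computed for few windows, among them indicators of intervals \cite{DS}, totally positive functions \cite{TP} and the first Hermite function \cite{FP}.

Our window is $B_2(x)=(1-|x|)_+$. Its frame set lies in
\[
\Omega=\{(a,b)\in\R_+^2: ab<1,\ a<2\}
\]
and misses the lines $b=2,3,\dots$. Gr\"ochenig \cite{G1} conjectured that nothing else is missing. Atindehou, Frederick, Kouagou and Okoudjou \cite{AFKO} extended the earlier frame regions to most of the range $1<b\le 2/(1+a)$. Ghosh and Selvan \cite{GS1} filled the gap $2/9<a\le2/7$ left there and found further regions.

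The conjecture is false, however. Lemvig and Nielsen \cite{LN} showed that the frame property fails when $ab=p/q$ and $|b-n|\le1/(2q)$ for an integer $n\ge2$. On the hyperbolas $ab=1/q$ these slits are the only obstructions \cite{SF,HL}. For $ab>1/2$, other obstructions were found in \cite{LN,G2,GS2,L}. The slits of \cite{L} lie where $b>2$ and $\dist(b,\Z)\ge1-ab$, a region that begins at the curve $b=3/(1+a)$.

Let $S$ be the set of $(a,b)\in\Omega$ such that, for some integer $n\geq2$,
\begin{equation}\label{slit}
b=n,\qquad\text{or}\qquad ab=\frac pq\ \text{ and }\ |b-n|\le\frac{\min\{\gcd(n,p),\,n-1\}}{2q}.
\end{equation}
Fractions are always in lowest terms. We call a point of $\Omega\setminus S$ \emph{exceptional} if it is not in $\F(B_2)$. Put
\begin{align*}
\Lambda&=\Big\{(a,b)\in\Omega: b\le\frac3{1+a}\ \text{ or }\ ab\le\frac12\Big\},\\
\Gamma_n&=\Big\{(a,b)\in\Omega:|b-n|<\frac{1-ab}2\Big\},\qquad n=2,3,\dots.
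\end{align*}

\begin{thm}\label{main}
The frame set $\F(B_2)$ does not meet $S$. Moreover:
\begin{enumerate}
\item $\F(B_2)\cap\Lambda=\Lambda\setminus S$. Neither constant in the definition of $\Lambda$ can be increased.
\item If $(a,b)\in\Gamma_n$ is exceptional, then $ab=p/q$ with
\[
q<34\Big(\frac{n}{1-ab-2|b-n|}\Big)^4 .
\]
No exceptional point satisfies $|b-n|\le\frac1{70}\big(\frac{1-ab}n\big)^4$.
\item If an exceptional point satisfies $|b-n|\le(1-ab)/5$, then $2qb$ is an algebraic integer. Each compact subset of $\Omega$ contains only finitely many such points.
\end{enumerate}
\end{thm}

The set $S$ lies above the curve $b=2/(1+a)$. So (1) contains the main theorem of \cite{AFKO}, and replaces its bound $2/(1+a)$ by the optimal bound $3/(1+a)$. Parts (2) and (3) have no restriction on the size of $b$ and reach up to the critical density. We do not determine all of $\F(B_2)$; see Remark~\ref{open}.

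The proof is divided into Theorems~\ref{thmS}, \ref{thmL} and~\ref{thmG}. Instead of constructing dual windows as in \cite{AFKO}, we ask when a combination of translates of the window with bounded coefficients can vanish on an arithmetic progression (Section~\ref{secS}). The cases $b\le2$ and $ab\le1/2$ then have short proofs. The main work is in the range $b>2$, $ab>1/2$.

For $2<b\le3/(1+a)$, we find a quantity that is constant on blocks of coefficients and obeys a maximum principle (Section~\ref{secL}). In $\Gamma_n$, the samples far from the integers already give an overdetermined recurrence of order $n$. We study it by a degree count and by a non-archimedean valuation (Section~\ref{secG}).

\medskip
\noindent{\bf Notation.} Throughout, $(a,b)\in\Omega$, $\alpha=ab$ and $\delta=1-\alpha$. For a bounded sequence $c$ put
\[
f_c(t)=\sum_{k\in\Z}c_k\,\phi(t-k),\qquad \phi(t)=(b-|t|)_+=bB_2(t/b).
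\]
The letter $X$ denotes a set $x+\alpha\Z$, whose points are called \emph{samples}. A \emph{null sequence} for $X$ is a nonzero bounded real sequence $c$ with $f_c=0$ on $X$. A \emph{cell} is an interval $[k,k+1]$, $k\in\Z$. We may translate $c$ and $X$ by an integer, reflect both, or change the sign of $c$.

\section{$\F(B_2)$ does not meet $S$}\label{secS}

\begin{thm}\label{thmS}
If $(a,b)\in S$, then $\mathcal G(B_2,a,b)$ is not a frame.
\end{thm}

The first lemma is a version of the uniqueness criterion of Gr\"ochenig, Romero and St\"ockler \cite{GRS}. We include a proof, since we do not assume stable translates.

\begin{lemma}\label{null}
$(a,b)\notin\F(B_2)$ if and only if some $X$ has a null sequence.
\end{lemma}

\begin{proof}
Let $t_j=x+\alpha j$ and $T_xc=(f_c(t_j))_j$. By the Ron--Shen criterion \cite{RS}, the system is a frame if and only if $\|T_xc\|_2\ge A\|c\|_2$ for some $A>0$, all $c\in\ell^2$ and almost all $x$. By continuity we may say all $x$. For $\theta(t)=e^{-|t-y|/R}$ and $R\ge1$,
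\begin{equation}\label{comm}
|(T_x(\theta c))_j-\theta(t_j)(T_xc)_j|\le\frac CR\sum_{|k-t_j|<b}\theta(k)|c_k|,
\end{equation}
with $C$ independent of $x,y,R$. If $c$ is a null sequence, then $\|T_x(\theta c)\|_2=O(1/R)\|\theta c\|_2$, so there is no lower bound.

Suppose there is no null sequence. Then $\|T_xc\|_\infty\ge A'\|c\|_\infty$ for some $A'>0$ and all $x,c$. Otherwise we could translate near-maxima of $|c|$ to the origin and obtain a null sequence as a pointwise limit. Apply this bound to $\theta c$ with $y=k$. For a fixed large $R$, \eqref{comm} gives
\[
|c_k|\le\frac2{A'}\sup_je^{-|t_j-k|/R}|(T_xc)_j|.
\]
Square and sum over $k$.
\end{proof}

Part (ii) below is a form of the partial partition of unity used in \cite{LN}.

\begin{lemma}\label{classes}
Let $n\ge2$ and $\eta=|b-n|$.
\begin{enumerate}
\item[(i)] Condition \eqref{slit} holds if and only if some $X$ is at distance at least $\eta$ from two different residue classes modulo $n$.
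\item[(ii)] If $c$ is $n$-periodic with mean zero, then $f_c(t)=\sum_kc_k(\eta-|t-k|)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $\eta>0$. For irrational $\alpha$, the set $X+n\Z$ is dense and both conditions fail. Let $\alpha=p/q$ and $g=\gcd(n,p)$. Then $X+n\Z=x+(g/q)\Z$, so
\[
\dist(k+n\Z,X)=q^{-1}\dist(qk-qx,g\Z).
\]
As $k$ runs through the residues modulo $n$, $qk$ takes each residue modulo $g$ exactly $n/g$ times. Hence the second largest of these distances, maximized over $x$, is $g/(2q)$ if $g<n$ and $(n-1)/(2q)$ if $g=n$.

(ii) Both sides are $n$-periodic, have mean zero, and have the same distributional second derivative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmS}]
Take $X$ and two classes from Lemma~\ref{classes}(i). Let $c$ be $1$ on one class, $-1$ on the other, and $0$ elsewhere. By Lemma~\ref{classes}(ii), $c$ is a null sequence.
\end{proof}

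\section{$\F(B_2)$ contains $\Lambda\setminus S$}\label{secL}

\begin{thm}\label{thmL}
The set $\Lambda$ contains no exceptional point. For each integer $r\ge3$ there is an exceptional point with
\[
ab=1-\frac1{2r+2},\qquad 3<b(1+a)\le3+\frac1{r(r+1)}.
\]
\end{thm}

In this section $u_k=(-1)^kc_k$, $v_k=u_{k+1}-u_k$ and $\psi(t)=(\alpha-|t|)_+$. The second difference of $f_c$ with step $\alpha$ equals $\sum_kc_k[\psi(t-k-b)+\psi(t-k+b)-2\psi(t-k)]$. So a null sequence satisfies
\begin{equation}\label{second}
2\sum_kc_k\psi(t-k)=\sum_kc_k\,[\psi(t-k-b)+\psi(t-k+b)],\qquad t\in X.
\end{equation}
We begin with the two elementary cases.

\begin{prop}\label{p1}
If $b\le2$ and a null sequence exists, then $(a,b)\in S$.
\end{prop}

\begin{proof}
Let $b\le3/2$. Each $k$ has a sample $k+s$ with $|s|\le\alpha/2$. The equation there involves only $c_{k-1},c_k,c_{k+1}$, and
\[
\phi(s)-\phi(s-1)-\phi(s+1)\ge\min\{b-\alpha/2,\ \delta/2\}>0 .
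\]
By diagonal dominance there is no null sequence.

Now let $\eta=2-b\in(0,1/2)$ and $\rho=1-2\eta$. The equation at a sample $k+s$ is
\begin{align}
(1-\eta+s)v_k-(1-\eta-s)v_{k-1}&=(\eta-|s|)u_k &&\text{if }|s|\le\eta,\label{knot}\\
(1-\eta-s)v_{k-1}+(s-\eta)v_{k+1}&=v_k&&\text{if }\eta\le s\le1-\eta.\label{mid}
\end{align}
Consider the property
\[
\mathcal P(k):\qquad u_k\ge0,\quad v_k\ge0,\quad v_k\ge\rho v_{k-1}.
\]
It implies $\mathcal P(k+1)$. Indeed, take a sample in $(k+\eta,k+1+\eta]$. Either \eqref{mid} gives $v_{k+1}\ge v_k/\rho$, or \eqref{knot} at $k+1$ gives $v_{k+1}\ge\rho v_k$.

Suppose $(a,b)\notin S$. By Lemma~\ref{classes} and a translation, there is a sample $s$ with $|s|<\eta$. We may assume $u_0\ge0$. By \eqref{knot}, $v_0\ge0$ or $v_{-1}\le0$, and after a reflection $v_0\ge0$. Then \eqref{knot} gives $\mathcal P(0)$. So $u$ is nonnegative and nondecreasing for $k\ge0$, and $v_k\to0$.

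For some $\eta'<\eta$, infinitely many $k>0$ have a sample within distance $\eta'$. Along these, \eqref{knot} gives $u_k\to0$. Thus $u_k=0$ for $k\ge0$, and $v_{-1}=0$ by \eqref{knot}. The reflected sequence now satisfies $\mathcal P(0)$ too, so $u=0$, a contradiction.
\end{proof}

\begin{prop}\label{p2}
If $b>2$, $\alpha\le1/2$ and a null sequence exists, then $(a,b)\in S$.
\end{prop}

\begin{proof}
Assume $b\notin\Z$. At most one term on the left of \eqref{second} is nonzero. By the triangle inequality, $f_{|c|}$ is a convex sequence along $X$. It is bounded, hence constant, so there is no cancellation in \eqref{second}:
\begin{quote}
$(*)$ every nonzero term on the right of \eqref{second} has the sign of the left side.
\end{quote}

The sequence $c$ takes both signs. Choose $k<l$ with $c_kc_l<0$ and $l-k$ minimal, say $c_k>0$. Let $t$ be the first sample $\ge k+b$ and $t'$ the last sample $\le l+b$. Then $t'-t>1-2\alpha\ge0$, so $t'\ge t+\alpha$. By $(*)$ there are integers $k',l'$ with $|k'-t|<\alpha$, $|l'-t'|<\alpha$ and $c_{k'}>0>c_{l'}$. It follows that $k'<l'$, and minimality gives
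\[
b-\alpha<k'-k\le l'-l<b+\alpha.
\]
So $k'-k=l'-l=n$, the integer nearest to $b$, and $\eta=|b-n|<\alpha$. The same holds with $-b$. Hence all pairs $(k+in,l+in)$ are minimal, with the same signs.

Choose $\nu=\pm n$ with $|\nu+\eta|=b$. Put $k_i=k+i\nu$ and $y_i=c_{k_i}>0$. The right side of \eqref{second} contains the terms $y_{i-1}\psi(t-k_i-\eta)$ and $y_{i+1}\psi(t-k_i+\eta)$. If a sample $t$ lay in $[k_i,k_i+\eta)$, then $(*)$ at $t+\alpha$ would give $c_{k_i+1}>0$, contrary to minimality. So there is no such sample. In particular $\alpha$ is rational.

Let $k_i-r_i$ be the last sample before $k_i$. The sequence $r_i$ is periodic. At the next sample, \eqref{second} and $(*)$ give
\[
2r_iy_i\ge(r_i+\eta)y_{i-1}+(r_i-\eta)_+y_{i+1}.
\]
Thus $y_{i+1}\ge y_i$ implies $y_i\ge y_{i-1}$. If some $r_i<\eta$, then $y_i/y_{i-1}\ge(r_i+\eta)/(2r_i)>1$ along an arithmetic progression of indices. Then $y$ is nondecreasing and unbounded, which is impossible. So $\dist(k+n\Z,X)\ge\eta$. By reflection the same holds for $l$, and Lemma~\ref{classes} applies.
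\end{proof}

\begin{prop}\label{p3}
If $\alpha>1/2$, $2<b\le3/(1+a)$ and a null sequence exists, then $(a,b)\in S$.
\end{prop}

The hypothesis says that $b=2+\ep$ with $0<\ep\le\delta<1/2$. Put
\[
\kappa=\ep+\delta,\qquad w_k=v_k-v_{k-1},\qquad m_k=v_k+v_{k-1}=u_{k+1}-u_{k-1}.
\]
For $0\le s\le1$, and in fact for any $\ep\in(0,1/2)$,
\begin{equation}\label{row}
(-1)^kf_c(k+s)=\ell_k(s)+(\ep-s)_+u_{k-2}-(\ep-1+s)_+u_{k+3},
\end{equation}
where
\begin{align}
\ell_k(s)&=(1+\ep-s)v_{k-1}-v_k+(\ep+s)v_{k+1}\notag\\
&=2\ep v_k-(1+\ep-s)w_k+(\ep+s)w_{k+1}\label{ellw}\\
&=(1+\ep-s)m_k+(\ep+s)m_{k+1}-2(1+\ep)v_k.\label{ellm}
\end{align}
For each $k$ choose consecutive samples $k-l_k$ and $k+r_k$ with $l_k,r_k\ge0$, and define
\[
Q_k=(\kappa+l_k)u_{k-1}-\alpha u_k+(\kappa+r_k)u_{k+1}.
\]
Since $1/2<\alpha<1$, the sum $r_k+l_{k+1}$ is either $1$ or $\delta$. We call the cell $[k,k+1]$ \emph{single} in the first case and \emph{double} in the second.

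In a single cell $\delta\le r_k\le\alpha$, so the equation is $\ell_k(r_k)=0$. Also $r_{k+1}=r_k-\delta$, and expanding gives $Q_{k+1}-Q_k=\ell_k(r_k)=0$. Thus the double cells cut $\Z$ into finite \emph{blocks}, and $Q$ is constant on each block. The next lemma controls the left end of a block on which $|Q|$ is maximal.

\begin{lemma}\label{end}
Suppose that $[0,1]$ is double and $Q_1\ge|Q_0|$.
\begin{enumerate}
\item[(i)] We have $m_1\ge0$, and $m_1=0$ implies $Q_0=Q_1$.
\item[(ii)] If $[1,2]$ is single and $w_1<0$, then $w_2<w_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=r_0$ and $s'=l_1$, so that $s+s'=\delta$. Put
\[
\sigma=\alpha-s,\qquad\beta=(\ep-s)_+,\qquad\mu=(\sigma-\ep)_+,
\]
and define $\sigma',\beta',\mu'$ from $s'$ in the same way. Then $\beta\le s'$ and $\beta'\le s$, so $\alpha-\beta-\beta'\ge\omega:=1-2\delta>0$. Put
\[
E=\beta u_{-2},\quad E'=\beta'u_3,\quad\Delta=Q_1-Q_0\ge0,\quad\Sigma=Q_1+Q_0\ge0.
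\]
The equations in $[0,1]$ are $\ell_0(s)=-E$ and $\ell_0(1-s')=E'$. By \eqref{ellm}, $E+E'=\alpha(m_1-m_0)$. Expanding gives $\Delta=\alpha m_1+\ell_0(s)$. Hence
\begin{align}
\Delta&=\alpha m_1-E=\alpha m_0+E',\label{A}\\
\Sigma&=(\kappa-s)u_{-1}+(\kappa+s')u_0+(\kappa+s)u_1+(\kappa-s')u_2+E+E'.\label{B}
\end{align}
From \eqref{ellm} and \eqref{A},
\begin{equation}\label{C}
2\alpha(1+\ep)(u_1-u_0)=(1+2\ep)\Delta+(\kappa+\sigma')E-(\kappa+\sigma)E'.
\end{equation}
Substitute $u_{-1}=u_1-m_0$ and $u_2=u_0+m_1$ in \eqref{B}, and use \eqref{A} and \eqref{C}. With $\vartheta=\kappa/(1+\ep)<1$ this gives
\begin{equation}\label{D}
\begin{split}
4\alpha\kappa u_1={}&\alpha\Sigma+\big(s'-s+\vartheta(1+2\ep)\big)\Delta\\
&-(1-\vartheta)(\kappa+\sigma')E-(1+\vartheta)(\kappa+\sigma)E'.
\end{split}
\end{equation}
If $\beta>0$, then \eqref{second} at $t=s$ reads $2\sigma u_0=(\alpha-\beta)u_{-2}+\mu u_2-E'$. This and its mirror image give, in all cases,
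\begin{equation}\label{E}
\alpha E=\beta(L+E+E'),\qquad\alpha E'=\beta'(L'+E+E'),
\end{equation}
where $L=2\sigma u_0-\mu u_2$ and $L'=2\sigma'u_1-\mu'u_{-1}$.

\smallskip
\emph{Step 1: if $E,E'\le0$ are not both zero, then $u_1>0$.} This follows from \eqref{D}, since $\vartheta(1+2\ep)>\kappa>s$.

\smallskip
\emph{Step 2: if $E'<0$, then $L'>0$ and $E<0$.} By \eqref{A}, $m_0>0$. We claim that $u_1>0$. For $E\le0$ this is Step 1. For $E>0$, \eqref{A} gives $m_1>0$ and \eqref{E} gives $L>0$. Since $L=(2\sigma-\mu)u_0-\mu m_1$, we get $u_0>0$, and $u_1>u_0$ by \eqref{C}. Thus $L'=(2\sigma'-\mu')u_1+\mu'm_0>0$. The second equation in \eqref{E} now forces $E<0$.

\smallskip
\emph{Step 3: if $E<0$, then}
\begin{equation}\label{F}
\alpha E'\ge\beta'(E+E'),\qquad E+E'\ge-2\sigma\beta m_1/\omega,\qquad m_1>0.
\end{equation}
The first inequality is clear for $E'\ge0$, and follows from Step 2 otherwise. Adding it to the first equation in \eqref{E} gives
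\[
(\alpha-\beta-\beta')(E+E')\ge\beta L.
\]
If $L\ge0$, then $E+E'\ge0$, and \eqref{E} gives $E\ge0$. So $L<0$.

Suppose $u_2<0$. Then $L<0$ gives $u_0<0$, and $Q_1\ge0$ gives $u_1<0$. By Step 1, $E'>0$. From \eqref{E},
\[
0<(\alpha-\beta')E'<-\beta'\mu'u_{-1}.
\]
Since $\mu'\le\alpha-\beta'$, it follows that $u_{-1}<0$ and $E'<-\beta'u_{-1}\le-(\kappa-s)u_{-1}$. Then \eqref{B} gives $\Sigma<0$, a contradiction. Hence $u_2\ge0$, and
\[
0>L=(2\sigma-\mu)u_2-2\sigma m_1\ge-2\sigma m_1.
\]
This proves \eqref{F}.

\smallskip
Part (i) follows from \eqref{F} if $E<0$, and from \eqref{A} if $E\ge0$.

For (ii), note that $\sigma'\ge\delta$, that is, $s'\le\omega$. From $w_1=m_1-2v_0$, \eqref{A} and \eqref{C},
\[
\alpha(1+\ep)w_1=-\alpha\ep m_1+(\ep+s')(E+E')+\alpha E'.
\]
If $E\ge0$, the last two terms are nonnegative by Step 2. If $E<0$, their sum is at least $-4\ep s'\sigma m_1/\omega$, by \eqref{F} and the inequality $\beta(\ep+s'+\beta')\le2\ep s'$. In both cases
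\begin{equation}\label{G}
(1+\ep)w_1\ge-\ep m_1\Big(1+\frac{4s'\sigma}{\alpha\omega}\Big).
\end{equation}
In particular $w_1<0$ forces $m_1>0$. By \eqref{ellw}, the equation $\ell_1(\sigma')=0$ reads
\[
(\ep+\sigma')(w_1-w_2)=\ep m_1+\nu w_1,\qquad\nu=2\sigma'+\ep-1\le\alpha-2s'.
\]
The right side is positive if $\nu\le0$. If $\nu>0$, we use \eqref{G} and $1+\ep-\nu=2(\delta+s')$. It then suffices to check that
\[
2s'\sigma(\alpha-2s')<(\delta+s')\alpha\omega .
\]
Here $\sigma=\omega+s'$ and $\alpha=\omega+\delta$. If $3s'\le\delta$, the inequality follows from $2s'\sigma\le4s'\omega\le(\delta+s')\omega$. If $3s'>\delta$, it follows from $2s'\le\delta+s'$ and
\[
\sigma(\alpha-2s')=\alpha\omega+s'(\delta-\omega-2s')<\alpha\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p3}]
We may assume that $\sup|Q|$ is attained. If it is not, translate $(u_k,l_k,r_k)$ along a maximizing sequence and pass to a pointwise limit. The limit is a null sequence for another set $X$.

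Take a block on which $Q=\sup|Q|$, changing the sign of $c$ if needed. Lemma~\ref{end} applies at its left end, and the mirror image of the lemma applies at its right end. So $m\ge0$ at the first point of the block and $m\le0$ at the last.

If the block has at least two points, then $w\ge0$ on it. Otherwise let $k$ be the leftmost point where $w$ attains its negative minimum. By Lemma~\ref{end}(ii), $k$ is not an end of the block. Subtracting the equations of the two cells next to $k$ gives
\[
(\ep+l_k)w_{k-1}+(\ep+r_k)w_{k+1}=(1+\delta)w_k.
\]
The left side exceeds $(2\ep+\alpha)w_k\ge(1+\delta)w_k$, a contradiction.

Since $m_{k+1}-m_k=w_k+w_{k+1}$, the sequence $m$ is nondecreasing on the block, and so vanishes there. By Lemma~\ref{end}(i), $Q$ has the same value on the two adjacent blocks. By induction, $Q$ is constant and $m=0$ everywhere.

In each double cell, \eqref{A} now gives $E=E'=0$, and \eqref{C} gives $u_0=u_1$. So $u$ is a nonzero constant, and $\beta=\beta'=0$ in each double cell. This means that $\dist(\Z,X)\ge\ep$, and Lemma~\ref{classes} applies with $n=2$.
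\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmL}]
The first assertion follows from Lemma~\ref{null} and Propositions~\ref{p1}--\ref{p3}.

For the second, let $q=2r+2$, $\alpha=1-1/q$ and $b=2+\gamma/q$ with $1\le\gamma\le1+2/r$. These points are not in $S$. Take $X=\alpha\Z$, and let $c$ be odd with period $2r+1$. Such a sequence is determined freely by $v_0,\dots,v_{r-1}$, and has $v_{-1}=v_0$ and $v_r=0$. The function $f_c$ is odd with period $q\alpha$, so it suffices to make it vanish at $(k+1)\alpha$ for $0\le k<r$. By \eqref{row}, these conditions are
\begin{align*}
(q-2)v_0+(\gamma-1)v_2&=qv_1,\\
(k+1+\gamma)v_{k-1}+(q-k-1+\gamma)v_{k+1}&=qv_k,\qquad1\le k<r.
\end{align*}
Using the equation for $k=1$, replace the first by $(q-1)v_2=(q-4-\gamma)v_0$. The system then has the form $M(\gamma)v=v$, where $M(\gamma)$ is a nonnegative matrix depending continuously on $\gamma$. For the positive vector $h_k=r-k$,
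\[
\frac{(Mh)_0}{h_0}=\frac{(2r+1)(r-2)}{r(2r-2-\gamma)},\qquad
\frac{(Mh)_k}{h_k}=1+\frac{2(\gamma-1)}q\quad(k\ge1).
\]
Hence $Mh\le h$ at $\gamma=1$ and $Mh\ge h$ at $\gamma=1+2/r$. So the spectral radius equals $1$ for some $\gamma$, and it is an eigenvalue by the Perron--Frobenius theorem. This gives a null sequence. Finally $b(1+a)=3+(\gamma-1)/q$, and $\gamma>1$ by the first assertion.
\end{proof}

Theorems~\ref{thmS} and~\ref{thmL} prove Theorem~\ref{main}(1), apart from the optimality of $1/2$. That is already known. For odd $m\ge3$, the point $(1/m,(m+2)/2)$ is not in $\F(B_2)$ by \cite{G2}. It is not in $S$ either, and it has $ab=1/2+1/m$.

\section{$\F(B_2)$ in the regions $\Gamma_n$}\label{secG}

We now prove parts (2) and (3) of Theorem~\ref{main}.

\begin{thm}\label{thmG}
Let $(a,b)\in\Gamma_n$ be exceptional, and put $\ep=b-n$ and $\lambda=\delta-2|\ep|>0$. Then $\alpha=p/q$ with $q<34(n/\lambda)^4$. If $|\ep|\le\delta/5$, then $2qb$ is an algebraic integer, and only finitely many such $b$ occur for given $p/q$ and $n$.
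\end{thm}

We have $\ep\ne0$, and Theorem~\ref{thmL} gives $\alpha>1/2$ and $n\ge3$. Let $c$ be a null sequence and put
\[
G_k=c_{k+1}+\dots+c_{k+n},\qquad W_k=G_{k-1}+\dots+G_{k-n}+2\ep G_{k-n}.
\]
Then $G\ne0$. Otherwise $c$ would be $n$-periodic with mean zero, so nonzero on at least two classes, and Lemma~\ref{classes} would give $(a,b)\in S$.

Let $I=[|\ep|,1-|\ep|]$. Comparing coefficients shows that $f_c(k+s)=(s+\ep)(G_k-G_{k-n})+W_k$ for $s\in I$. From now on we use only the equations
\begin{equation}\label{free}
(s+\ep)(G_k-G_{k-n})+W_k=0\qquad(k+s\in X,\ s\in I).
\end{equation}

Each cell has exactly one sample $k+s_k$ with $\delta/2\le s_k<1-\delta/2$. The point $s_k$ is at distance at least $\lambda/2$ from the ends of $I$. For $s=s_k$, the coefficients of $G_k$ and $G_{k-n}$ in \eqref{free} are positive. So a solution is determined by any $n$ consecutive entries.

Call $k$ \emph{doubled} if
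\[
d_k:=\dist(x-k-\delta/2,\ \alpha\Z)\le\lambda/2.
\]
Then \eqref{free} holds for two values of $s$, so $W_k=0$ and $G_k=G_{k-n}$. We will use the following observation twice:
\begin{equation}\label{obs}
\text{if $G$ is $n$-periodic and $W_k=0$ for one $k$ in each class modulo $n$, then $G=0$.}
\end{equation}
Indeed, $G$ is then constant because $\ep\ne0$, and $(n+2\ep)G=0$.

By Dirichlet's approximation theorem, there are a positive multiple $P\le2n/\lambda$ of $n$ and a number $\xi$ with
\[
P+\xi\in\alpha\Z,\qquad|\xi|<\lambda/2.
\]
A shift by $P$ thus moves the samples by $\xi$ relative to the integers. Put $K=n^2P$. The next lemma, an observability argument of the kind used in linear control, treats small $\xi$.

\begin{lemma}\label{persist}
Let $|\xi|\le\lambda/(4K)$. If $W_{k+iP}=0$ for $0\le i<K$, then $W_{k+KP}=0$.
\end{lemma}

\begin{proof}
Translate so that $k=0$. Let $\mathbf G_j=(G_{j-n},\dots,G_{j-1})^T$, and write $W_j=\mathbf w\mathbf G_j$ with a constant row vector $\mathbf w$. For $0\le j<P$ and $0\le i<K$, equation \eqref{free} holds in the cell $j+iP$ with $s=s_j+i\xi$, and $s+\ep>0$. Hence $\mathbf G_{(i+1)P}$ is a nonzero multiple of $M(i)\mathbf G_{iP}$, where $M(y)$ is a polynomial matrix of degree at most $P$.

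Define $\mathbf w_0=\mathbf w$ and $\mathbf w_{l+1}(y)=\mathbf w_l(y+1)M(y)$. Then $W_{(i+l)P}$ is a nonzero multiple of $\mathbf w_l(i)\mathbf G_{iP}$ whenever $i,l\ge0$ and $i+l\le K$.

Let $r\le n$ be the first index for which $\mathbf w_r$ is in the span of $\mathbf w_0,\dots,\mathbf w_{r-1}$ over $\R(y)$. By induction, every $\mathbf w_l$ is in this span. Some $r\times r$ minor of $\mathbf w_0,\dots,\mathbf w_{r-1}$ is a nonzero polynomial of degree at most $Pn(n-1)/2$. Choose an integer $i$ with $0\le i\le Pn(n-1)/2$ at which it does not vanish. Then $\mathbf w_{K-i}(i)$ is a linear combination of $\mathbf w_0(i),\dots,\mathbf w_{r-1}(i)$. Since $i+r\le K$, these vectors annihilate $\mathbf G_{iP}$ by hypothesis. So $W_{KP}=0$.
\end{proof}

\begin{prop}\label{p4}
The number $\alpha$ is rational, with denominator $q<34(n/\lambda)^4$.
\end{prop}

\begin{proof}
We distinguish three cases.

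(I) $\xi=0$. Then $\alpha=p/q$ with $p\mid P$, so $q<2p\le4n/\lambda$.

(II) $0<|\xi|\le\lambda/(4K)$. Each progression $k+P\Z$ contains runs of $K$ consecutive doubled indices, arbitrarily far to the left. By Lemma~\ref{persist}, $W=0$ everywhere. By \eqref{free}, $G$ is $n$-periodic, and \eqref{obs} gives $G=0$. So this case does not occur.

(III) $\lambda/(4K)<|\xi|<\lambda/2$. For each $j=0,\dots,n-1$ there is an index $k_j=j+iP$ with $0\le i<1/|\xi|$ and $d_{k_j}\le\lambda/4$. All $k_j$ lie in a range $0\le k<N$ with
\[
N+1\le n+1+4PK/\lambda\le17n^4/\lambda^3.
\]
Consider the following square system for the unknowns $G_{-n},\dots,G_{N-1}$:
\[
(s_k+\tau+\ep)(G_k-G_{k-n})+W_k=0\quad(0\le k<N),\qquad W_{k_j}=0\quad(0\le j<n).
\]
Its determinant is a polynomial in $\tau$ of degree at most $N$. The coefficient of $\tau^N$ is the determinant of the system $G_k=G_{k-n}$, $W_{k_j}=0$, which is nonzero by \eqref{obs}. So the determinant has at most $N$ zeros.

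For $|\tau|\le\lambda/4$, the square system is a consequence of \eqref{free} for the sample set $X+\tau$. If also $\tau\in\Z+\alpha\Z$, then $X+\tau$ is an integer translate of $X$, so a translate of $G$ gives a nonzero solution. Hence $\Z+\alpha\Z$ has at most $N$ points in $[-\lambda/4,\lambda/4]$. It follows that $\alpha=p/q$ with $q\lambda/2<N+1$.
\end{proof}

\begin{prop}\label{p5}
Let $n\ge3$, $\alpha=p/q>1/2$, $|\ep|\le\delta/5$ and $(a,b)\notin S$. Suppose that \eqref{free} has a complex solution $G\ne0$ with $G_{k+p}=zG_k$ and $|z|=1$. Then $2qb$ is an algebraic integer.
\end{prop}

\begin{proof}
Let $g=\gcd(n,p)$. Since \eqref{slit} fails and $n\ge3$, we have $|\ep|>g/(3q)$, so $\lambda\ge3|\ep|>g/q$. As $n\Z+\alpha\Z=(g/q)\Z$, every class modulo $n$ contains arbitrarily large doubled indices.

Suppose that $\zeta=2q\ep$ is not an algebraic integer. The algebraic integers are the intersection of all valuation rings of $\mathbb C$ \cite[Corollary 5.22]{AM}. So there is a valuation $\|\cdot\|$ on $\mathbb C$, written multiplicatively, with $\|\zeta\|>1$. It satisfies the ultrametric inequality and is at most $1$ on $\Z$.

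We have $\zeta=q(x+\ep)+q(-x+\ep)$, and reflecting the system \eqref{free} replaces $x$ by $-x$. So we may assume that $A=q(x+\ep)$ satisfies $\|A\|\ge\|\zeta\|$. Since $q(s_k+\ep)\in A+\Z$, equation \eqref{free} gives
\[
\|G_k\|\le\max\Big\{\|G_{k-n}\|,\ \|A\|^{-1}\max_{1\le j\le n}\|G_{k-j}\|\Big\}.
\]
Let $\mu=\max_{-n\le k<0}\|G_k\|>0$. By induction, $\|G_k\|\le\mu$ for $k\ge0$. Moreover, $\|G_{k-n}\|<\mu$ implies $\|G_k\|<\mu$ for $k\ge0$. At a doubled index $k\ge0$ we have
\[
\zeta G_k=-q(G_{k-1}+\dots+G_{k-n}),
\]
so $\|G_k\|<\mu$ there. Hence $\|G_k\|<\mu$ for all large $k$, which means that $\|z\|<1$.

The complex conjugate of $G$ solves the same real equations and has multiplier $1/z$. The same argument gives $\|1/z\|<1$, a contradiction. So $2qb=2qn+\zeta$ is an algebraic integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmG}]
The first assertion is Proposition~\ref{p4}. The bounded complex solutions of \eqref{free} form a nonzero finite-dimensional space, invariant under the shift by $p$. An eigenvector of this shift is bounded on $\Z$, so its eigenvalue has modulus $1$. Thus Proposition~\ref{p5} applies when $|\ep|\le\delta/5$.

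For fixed $p/q$ and $n$, consider the set of $b$ that satisfy the hypotheses of Proposition~\ref{p5} for some $x\in[0,1]$. It is semialgebraic by the Tarski--Seidenberg theorem. It is also countable, hence finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
Two claims remain. First, suppose that an exceptional point has $|\ep|\le\frac1{70}(\delta/n)^4$. Then $\lambda\ge\frac{559}{560}\delta$, so $q<35(n/\delta)^4$. This gives $|\ep|<1/(2q)$, and the point is in $S$, a contradiction.

Second, if $|\ep|\le\delta/5$ then $\lambda\ge3\delta/5$. So on a compact subset of $\Omega$ only finitely many $n$ and $p/q$ occur, and each contributes finitely many points.
\end{proof}

\begin{rem}\label{open}
\begin{enumerate}
\item We do not know whether the regions $\Gamma_n$ contain any exceptional point. Outside $\Lambda\cup\bigcup_n\Gamma_n$ we give no description of $\F(B_2)$. Theorem~\ref{thmL} and \cite{G2,GS2,L} show that \eqref{slit} is not the whole answer there.
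\item By Theorem~\ref{thmL}, the region $|b-2|\le1-ab$ has no exceptional point. The analogous statement fails at $n=3$. Let $\alpha=5/7$ and $X=\frac5{14}+\alpha\Z$, and let $c$ be even with $c_{k+5}=-c_k$. Then $f_c$ vanishes on $X$ if and only if it vanishes at $\frac5{14}$, $\frac{15}{14}$ and $\frac{25}{14}$. After multiplication by $7$, the matrices of these conditions on $(c_0,c_1,c_2)$ at $b=\frac{43}{14}$ and $b=\frac{45}{14}$ are
\[
\begin{pmatrix}19&29&12\\14&27&7\\9&12&7\end{pmatrix},\qquad
\begin{pmatrix}20&31&13\\15&28&8\\10&13&7\end{pmatrix}.
\]
Their determinants are $80$ and $-40$. So there is an exceptional point with $0<b-3<\frac34(1-ab)$.
\end{enumerate}
\end{rem}

\end{document}
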